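\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\past}{\mathcal{P}}
\DeclareMathOperator{\sech}{sech}

\title{\normalsize Exact Inference for Total Effects in Experiments\\ with Arbitrary Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When units interfere arbitrarily, randomizing \emph{who} is treated reveals only relative effects, and cannot distinguish a program that helps everyone from one that harms everyone. We show that randomizing \emph{when} treatment begins recovers absolute effects in a single population, with no assumptions on interference, carryover, or time trends. The start date is drawn from the arcsine law over $T$ periods, and effects are discounted hyperbolically. For binary outcomes, the error of a weighted before--after comparison then has exactly the hyperbolic secant distribution, whatever the potential outcomes. This gives an interval with exact coverage for each unit's effect, and a finite-sample interval of width $O(1/\log T)$ for the population average. The same distribution is the asymptotic minimax limit over all prespecified designs, weighted averages of effects, and estimators, for every symmetric convex loss of polynomial growth.
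\end{abstract}

\section{Introduction}

In a vaccine trial or a study of peer influence, treating one unit can change the outcomes of many others, by routes that the experimenter is unable to list. \citet{choi} asked what can be learned if nothing is assumed about this interference. His answer uses the attributable effect of \citet{rosenbaum01}, the gap between a unit's observed outcome and the outcome it would have had if nobody were treated. In the regression
\begin{equation}\label{eq:reg}
\textit{Effect}_i \sim \beta_0+\beta_1\cdot \textit{Treatment}_i,
\end{equation}
he showed that randomization alone yields an interval for the slope, while the intercept is not identified. One can therefore learn that treated units fared better than controls, but not whether either group benefited. For most decisions, the missing intercept is the quantity that matters.

We recover the intercept by changing what is randomized. Suppose that outcomes are recorded over $T$ periods. Interference may reach every unit, but it cannot reach backward in time, so outcomes recorded before the launch of a program are untouched by it. Ordinarily this is of little help, because an unknown trend can imitate any effect. We show that it suffices if the launch date is random and the effects are discounted hyperbolically, so that the estimand is
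\begin{equation}\label{eq:introtau}
\tau_i\approx\frac{1}{\log T}\sum_{l\ge 1}\frac{\textit{Effect on unit $i$, $l$ periods after launch}}{l}.
\end{equation}
This is a weighted average of the unit's effects, including all spillovers, relative to a world in which the program never began.

Our main result is an exact pivot. Let the launch date follow the arcsine law, and let $\hat\tau_i$ compare outcomes after and before the launch, with weights inversely proportional to their distance from it. Then for binary outcomes and an observed normalizer $H\approx\log T$,
\begin{equation}\label{eq:intropivot}
H\,(\hat\tau_i-\tau_i)\quad\text{has density}\quad \frac{1}{\pi\cosh z}.
\end{equation}
This holds for every $T$, every population size, and every table of potential outcomes. For the average of $\tau_i$ over the population, the error is dominated in convex order by the same law. Hence every coefficient in \eqref{eq:reg} can be estimated, including $\beta_0$, as can the average effect on the controls.

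Our second result shows that \eqref{eq:intropivot} is the limit of what randomization can achieve. No prespecified design, weighted average of effects, or estimator has asymptotically smaller worst-case risk, under any symmetric convex loss of polynomial growth. We also determine which fixed discounting schemes can be estimated, and give finite-sample intervals for staggered launches in several populations.

\paragraph{Limitations} The method needs repeated measurements, and the launch must not be anticipated. The estimand gives equal weight to each doubling of the time since launch, so it emphasizes early effects. Most importantly, convergence is slow: in one population, an informative interval for the average effect requires thousands of periods (Table~\ref{tab:width}). Section~\ref{sec:general} shows that the slow rate and the emphasis on early effects are inherent to inference without assumptions. With several separate populations, the intervals are much shorter.

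\subsection{Related Work}

Total effects are usually estimated by restricting interference, for example to disjoint groups \citep{hudgens}, to known exposures \citep{aronow}, or to influence that decays along a network \citep{leung}. \citet{basse} show that some restriction is needed in a cross-sectional experiment. When interference is unrestricted, \citet{rosenbaum07} and \citet{choi} obtain intervals for relative effects, and \citet{choi17} bounds total effects from one side if they are nonnegative.

Randomized start dates go back at least to \citet{edgington}, who used them to test a sharp null. \citet{chen} uses random timing to bound the risk of synthetic control relative to the best weighting of untreated units, for arbitrary bounded outcomes. Design-based analyses of staggered adoption \citep{athey,roth} compare units that adopt at different times and do not interfere. \citet{bojinov} allow arbitrary carryover in a single series that is randomized repeatedly; their effects are defined given the earlier treatments, whereas ours are relative to never treating.

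The closest idea is due to \citet{drucker}. He showed that the mean of an arbitrary bounded sequence over a future window can be predicted with squared error $O(1/\log T)$, if the forecaster randomizes both the start and the length of the window. \citet{qiao} proved that this is optimal for unweighted windows. Our weights reduce the squared error to order $1/\log^2T$, and give it an exact distribution with exponential tails.

\paragraph{Other related works} The analysis behind \eqref{eq:intropivot} is classical. \citet{steinweiss} found that the distribution of the conjugate function of an indicator depends only on the measure of the set. Our Lemma~\ref{le:identity} applies the standard complex-variable argument for this fact after a change of variables. The contribution here is the design and estimand that turn it into causal inference, together with the optimality theory. Hankel operators appear in minimax prediction in \citet{grenander}, for stationary processes of bounded variance; Proposition~\ref{pr:hankel} is a design-based counterpart for bounded outcomes.

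\section{Basic Approach}\label{sec:basic}

\subsection{Defining the Attributable Effect}

There are $N$ units and $T\ge2$ periods. Let $X_t\in\{0,1\}^N$ be the treatments given in period $t$. The outcome of unit $i$ in period $t$ is
\begin{equation}\label{eq:model}
Y_{it}=f_{it}(X_1,\ldots,X_t)\in[0,1],
\end{equation}
where the mappings $f=\{f_{it}\}$ are fixed, unknown, and arbitrary. An outcome may thus depend on the entire treatment history of the entire population. The only restriction is that it does not depend on future treatments. Let
\[
\theta_{it}=f_{it}(0,\ldots,0),\qquad A_{it}=Y_{it}-\theta_{it}
\]
denote the outcome if nobody is ever treated, and the attributable effect. A bar denotes an average over units.

\subsection{A Simple Estimand}

\paragraph{Design} Draw $U\in(0,T)$ from the arcsine density $1/(\pi\sqrt{u(T-u)})$, and let $S=\lceil U\rceil$. Nobody is treated in periods $1,\ldots,S$. Afterwards any policy may be followed, such as treating everyone or running a randomized trial. Define
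\begin{equation}\label{eq:weights}
v_t=\log|t-U|-\log|t-1-U|,\qquad H=\sum_{t>S}v_t=\log\frac{T-U}{S-U}.
\end{equation}
The weight $v_t$ is approximately $1/(t-U)$. It is positive for $t>S$ and negative for $t<S$. Since $H\ge\log(T-U)$, for all $x>0$ we have
\begin{equation}\label{eq:H}
\PP(H\le \log T-x)\le \tfrac{2}{\pi}\arcsin(e^{-x/2})\le e^{-x/2}.
\end{equation}

\paragraph{Estimand} The discounted effect on unit $i$ and its estimate are
\[
D_i=\sum_{t>S}v_tA_{it},\qquad \hat D_i=\sum_{t=1}^Tv_t\left(Y_{it}-\tfrac12\right).
\]
Let $D$ and $\hat D$ be their averages over units. Dividing by $H$ gives
\[
\tau_i=D_i/H,\qquad \tau=D/H,
\]
with estimates $\hat\tau_i=\hat D_i/H$ and $\hat\tau=\hat D/H$. Both estimands are weighted averages of post-launch effects, with known positive weights. If all of these effects are equal, then $\tau$ is their common value. With probability at most $T^{-1/2}$ we draw $S=T$, so that there is no launch and $D=H=0$. We state the results for $D$ so as to include this case.

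\paragraph{Estimation} Since $A_{it}=0$ for $t\le S$, the estimation error is
\begin{equation}\label{eq:error}
\hat D_i-D_i=\sum_{t=1}^Tv_t\left(\theta_{it}-\tfrac12\right).
\end{equation}
It involves neither the treatments nor their effects. Let $Z$ have the hyperbolic secant density $\pi^{-1}\sech z$, so that
\[
\E e^{\mathrm{i}\lambda Z}=\sech(\pi\lambda/2),\qquad \E Z^2=\pi^2/4,\qquad \PP(|Z|>y)=\tfrac4\pi\arctan(e^{-y}).
\]
For $0<\alpha<1$, let
\[
q_\alpha=\log\cot(\pi\alpha/4),\qquad c_\alpha=1+\log\frac{4}{\pi\alpha}.
\]
At $\alpha=0.05$ these equal $3.24$ and $4.24$. Theorem~\ref{th:pivot} is proven in Section~\ref{sec:proofpivot} of the supplement.

\begin{theorem}\label{th:pivot}
Under the arcsine design, the following hold for all $N$, $T$, and $f$.
\begin{enumerate}
\item[(a)] If $\theta_{i1},\ldots,\theta_{iT}$ are binary, then $\hat D_i-D_i$ has the same distribution as $Z$. In particular, $\hat D_i\pm q_\alpha$ contains $D_i$ with probability exactly $1-\alpha$.
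\item[(b)] For outcomes in $[0,1]$ and every convex function $\psi$,
\[
\E\psi(\hat D-D)\le\E\psi(Z).
\]
In particular, $\hat D$ is unbiased, and $\hat D\pm c_\alpha$ contains $D$ with probability at least $1-\alpha$. The same holds for each $\hat D_i$ and $D_i$.
\end{enumerate}
\end{theorem}

The interval for the average effect is therefore $\hat\tau\pm c_\alpha/H$.

\paragraph{Regression} Let $r\in\mathbb{R}^N$ be nonzero and chosen independently of $U$. Part (b) also applies to $\sum_ir_i(\hat D_i-D_i)/\|r\|_1$, which has the form \eqref{eq:error} for another sequence in $[0,1]$. This covers every coefficient of a regression of $\tau_i$ on covariates, treatments, or network exposures that are drawn independently of $U$.

\paragraph{Number of Helped Units} Let $c=c_{\alpha\beta}/H$ for some $\beta\in(0,1)$. By Markov's inequality, with probability at least $1-\alpha$ the intervals $\hat\tau_i\pm c$ miss for at most $\beta N$ units. In that event,
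\[
\#\{i:\hat\tau_i>c\}-\beta N\ \le\ \#\{i:\tau_i>0\}\ \le\ \#\{i:\hat\tau_i>-c\}+\beta N .
\]
Thus the number of units affected in a given direction is bounded from both sides.

\subsection{Discussion}

It may seem that an arbitrary trend should defeat any before--after comparison. A trend can indeed mislead the comparison at any one time scale. However, a bounded sequence cannot do so at many scales around most dates, and the weights \eqref{eq:weights} average over about $\log T$ scales. The error \eqref{eq:error} is a Hilbert transform of $\theta_i$ evaluated at $U$, and it stays of order one while $H$ grows.

Anticipation can be limited by design. At the end of each period $t$, the experimenter may decide whether $S=t$ by tossing a coin with the appropriate conditional probability. The date then does not exist until it is used, and $\theta$ describes the same protocol when no toss triggers a launch.

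The exponential tails also make the interval insensitive to the distribution of the date. Suppose that, given $f$, the density of $U$ is at most $\kappa$ times the arcsine density. Then error probabilities grow by at most a factor $\kappa$, and coverage is restored by replacing $c_\alpha$ with $c_\alpha+\log\kappa$.

\subsection{Comparison with other Estimands}

\paragraph{Relative effects} If a trial is run after the launch, then contrasts between its arms can still be estimated at the rate $N^{-1/2}$, as in \citet{choi}. The random date adds the level of the effects, at the rate $1/\log T$.

\paragraph{Global and indirect effects} If every unit is treated after the launch, then $\tau$ is the discounted global treatment effect of launching in period $S+1$ versus never. If only some are treated, then the average of $\tau_i$ over the others is an indirect effect in the sense of \citet{hudgens}. No unexposed comparison group is needed in either case.

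\section{General Case}\label{sec:general}

We now allow any design and any weighted average of effects.

\paragraph{Preliminaries} In a general experiment, let $S\in\{0,\ldots,T-1\}$ be the last period before any unit is treated. Later treatments are unrestricted. The estimand is
\[
\tau_w=\sum_{i=1}^N\sum_{t>S}w_{it}A_{it},\qquad w_{it}\ge0,\qquad\sum_{i,t}w_{it}=1.
\]
An estimator $\tilde\tau$ is any function of the observed data and the experimenter's random draws. The experiment is \emph{prespecified} if $(S,w)$ is drawn from some distribution without reference to the outcomes. This includes cross-sectional trials, cluster designs, switchbacks, and staggered rollouts. It is \emph{sequential} if $S$ is a randomized stopping time and $w$ may depend on all of the observed data.

\subsection{Optimality}

For a loss function $\psi$, define the minimax risk
\[
\mathcal{R}_T(\psi)=\inf\ \sup_f\ \E\,\psi\bigl((\tilde\tau-\tau_w)\log T\bigr),
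\]
where the infimum is over all prespecified experiments and all estimators. The number of units may vary arbitrarily with $T$.

\begin{theorem}\label{th:optimal}
The following hold, and remain true if $f$ is restricted to be binary.
\begin{enumerate}
\item[(a)] Let $\psi\ge0$ be even and convex, with at most polynomial growth. Then
\[
\lim_{T\to\infty}\mathcal{R}_T(\psi)=\E\psi(Z).
\]
The limit is attained by the design, estimand, and estimator of Section~\ref{sec:basic}, with $\hat\tau$ truncated to $[-1,1]$ and any other plan substituted when $S=T$.
\item[(b)] Under the arcsine design, with at least one unit treated in period $S+1$, every sequence of estimators $\tilde D$ satisfies
\[
\liminf_{T\to\infty}\ \sup_f\ \PP(|\tilde D-D|>y)\ge\PP(|Z|>y)\qquad\text{for all }y>0.
\]
The same holds for estimators of $D_i$.
\end{enumerate}
\end{theorem}

Part (a) says that one procedure is optimal for all of these losses at once, even when its competitors may choose their own estimand. It also shows that adding units does not reduce the worst-case error. By part (b), the critical value $q_\alpha$ for $D_i$ cannot be lowered asymptotically, while $c_\alpha$ exceeds the best possible value for $D$ by at most $c_\alpha-q_\alpha\approx1$.

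Choosing the launch date in response to the data cannot improve the order of the squared error. We do not determine the exact constant in this case.

\begin{proposition}\label{pr:sequential}
For $T\ge3$, every sequential experiment and estimator satisfy
\[
\sup_f\E(\tilde\tau-\tau_w)^2\ge\frac{1}{4\lceil\log_2T\rceil^2}.
\]
\end{proposition}

\subsection{Other Discounting Schemes}

A researcher may prefer fixed weights $w_1,\ldots,w_J\ge0$ that sum to one, with estimand $\sum_lw_l\bar A_{S+l}$. Let $\mathcal{R}(w)$ be the infimum of the worst-case mean squared error over all $T$, all distributions of $S$ on $\{0,\ldots,T-J\}$, and all estimators. Set $w_l=0$ for $l>J$, and let $\|\Gamma\|$ be the operator norm of the Hankel matrix $\Gamma=(w_{j+k-1})_{j,k\ge1}$.

\begin{proposition}\label{pr:hankel}
It holds that
\[
\frac{\|\Gamma\|^2}{2\pi}\le\mathcal{R}(w)\le\frac{\|\Gamma\|^2}{4}.
\]
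If $w$ is nonincreasing, then $\frac12\max_l lw_l\le\|\Gamma\|\le\pi\max_l lw_l$.
\end{proposition}

Thus a sequence of nonincreasing weights can be estimated consistently if and only if $\max_l lw_l\to0$. Hyperbolic discounting meets this condition as the horizon grows. Exponential discounting and unweighted averages over a fixed horizon do not, however long the study.

\subsection{Several Populations}

Suppose that the units form $M$ groups, with arbitrary interference within groups and none between them. Each group $g$ draws its own date $U_g$ independently, which defines $S_g$, $v_{gt}$, and $H_g$. Let $b_{gt}$ be any forecast of the group's mean untreated outcome $\bar\theta_{gt}$ that does not depend on the dates. Define
\[
D=\sum_{g}\sum_{t>S_g}v_{gt}\bar A_{gt},\qquad \hat D=\sum_{g}\sum_{t=1}^Tv_{gt}(\bar Y_{gt}-b_{gt}),
\]
so that $\tau=D/\sum_gH_g$ is again a weighted average of effects. Let $r_g=\bar Y_{gS_g}-b_{gS_g}$ be the observed forecast error in the last period before the launch in group $g$.

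\begin{proposition}\label{pr:groups}
Let $Z^{(M)}$ be the sum of $M$ independent copies of $Z$.
\begin{enumerate}
\item[(a)] If $b_{gt}=1/2$, then $\E\psi(\hat D-D)\le\E\psi(Z^{(M)})$ for all convex $\psi$. If also every $\bar\theta_{gt}$ is binary, then $\hat D-D$ has the same distribution as $Z^{(M)}$.
\item[(b)] For arbitrary real outcomes, $\hat D-D$ has mean zero, and $\pi^2\sum_gr_g^2$ is an unbiased estimate of its variance.
\item[(c)] If $|\bar\theta_{gt}-b_{gt}|\le B$ for all $g$ and $t$, and $0<\lambda<1/(2B)$ is fixed in advance, then with probability at least $1-\alpha$,
\[
|\hat D-D|\le\frac1\lambda\Bigl(\log\frac2\alpha-\sum_g\log\cos(\pi\lambda r_g)\Bigr).
\]
\end{enumerate}
\end{proposition}

Under (a), a valid critical value is the mean of $|Z^{(M)}|$ over its upper $\alpha$ tail. Parts (b) and (c) let the interval shrink when the forecasts turn out to be accurate.

\section{Examples}

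\subsection{The Ant Colony}

\citet{choi} illustrates the limits of his method with a colony of ants. In one scenario, treated ants outlive the controls but stop foraging, so that the whole colony suffers. With a random launch date, the discounted effects on both arms are estimated separately. Since both are negative, the harm is detected once it is large compared to $1/\log T$.

In his other scenario, the colony collapses if one unidentified ant is treated. This has no bearing on our coverage, because the treatments do not appear in \eqref{eq:error}. If all ants are treated at the launch, the estimand includes the collapse and involves no random assignment of individuals.

\subsection{Interval Widths}

Table~\ref{tab:width} shows typical half-widths. They are computed from the formulas above, with each $H$ replaced by its approximate mean $\log T+1-2\log2$. Since the counterfactual average is known in advance to lie in $[0,1]$, a half-width is informative only if it is below $0.5$. If $\theta$ is known to lie in a shorter range, as for a rare disease, then centering at the midpoint of that range shrinks all widths in proportion.

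\begin{table}[h]
\begin{center}
\begin{tabular}{l|r|r|r}
 & $T=365$ & $T=8{,}760$ & $T=525{,}600$\\ \hline
One unit, binary outcome & 0.59 & 0.37 & 0.25\\
Average in one population & 0.77 & 0.49 & 0.33\\
Average over 20 populations & 0.15 & 0.09 & 0.06\\
Average over 100 populations & 0.07 & 0.04 & 0.03
\end{tabular}
\end{center}
\caption{Typical half-widths of 95\% intervals for one year of daily, hourly, or minute-level data. The last two rows use a normal approximation to the critical value of Proposition~\ref{pr:groups}(a).}
\label{tab:width}
\end{table}

For comparison, consider treating half of $M$ populations on a known date. The worst-case interval of \citet{choi}, applied to the population means, has half-width $1.96/\sqrt{M-1}$. This is $0.45$ for $M=20$ and $0.20$ for $M=100$, although it applies to any weighting of the periods and ours does not.

\section{Conclusions}

Absolute effects can be inferred from randomization alone, in one population with unrestricted interference, if the launch date is among the things randomized. An arcsine date and hyperbolic discounting give an error distribution that is known exactly for binary outcomes, and that no prespecified experiment can improve asymptotically in the worst case. Any method with a faster guaranteed rate of squared error must restrict either the interference or the untreated outcomes.

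\paragraph{Supplemental Materials} The supplement below proves both theorems and all three propositions.

\pagebreak
\appendix
\renewcommand{\theequation}{S.\arabic{equation}}
\setcounter{equation}{0}

\section*{Supplemental Material}

\section{Proofs}

\subsection{Proof of Theorem \ref{th:pivot} and Proposition \ref{pr:groups}}\label{sec:proofpivot}

Both results follow from one identity.

\begin{lemma}\label{le:identity}
Fix $a\in\mathbb{R}^T$, and let $\mathcal{E}=\sum_tv_ta_t$ under the arcsine design. For all real $\lambda$,
\begin{equation}\label{eq:cf}
\E\bigl[e^{\mathrm{i}\lambda\mathcal{E}}\cosh(\pi\lambda a_S)\bigr]=1.
\end{equation}
If $|\lambda|\max_t|a_t|\le1/2$, then also
\begin{equation}\label{eq:evalue}
\E\bigl[e^{\lambda\mathcal{E}}\cos(\pi\lambda a_S)\bigr]\le1.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:identity}]
Write $U=T(1-\cos\varphi)/2$, so that $\varphi$ is uniform on $(0,\pi)$. For $t=0,\ldots,T$, let $\varphi_t=\arccos(1-2t/T)$. Then $S=t$ exactly when $\varphi_{t-1}<\varphi\le\varphi_t$. On the unit disc, use the principal logarithm to define
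\[
g_t(z)=\log(1-ze^{\mathrm{i}\varphi_t})+\log(1-ze^{-\mathrm{i}\varphi_t}),\qquad F=\sum_{t=1}^Ta_t(g_t-g_{t-1}).
\]
The function $F$ is analytic, has bounded imaginary part, and satisfies $F(0)=0$ and $F(\bar z)=\overline{F(z)}$. It extends continuously to all but finitely many points of the circle.

At $z=e^{\mathrm{i}\varphi}$ we have
\[
(1-ze^{\mathrm{i}\varphi_t})(1-ze^{-\mathrm{i}\varphi_t})=2z(\cos\varphi-\cos\varphi_t)=4z(t-U)/T.
\]
Also, $1-e^{\mathrm{i}x}$ has argument $(x-\pi)/2$ for $0<x<2\pi$. Hence for $\varphi\ne\varphi_t$,
\[
g_t(e^{\mathrm{i}\varphi})=\log\bigl(4|t-U|/T\bigr)+\mathrm{i}\bigl(\varphi-\pi1\{\varphi>\varphi_t\}\bigr).
\]
Taking differences in $t$ and summing gives
\begin{equation}\label{eq:boundary}
F(e^{\pm\mathrm{i}\varphi})=\mathcal{E}\pm\mathrm{i}\pi a_S.
\end{equation}

The function $e^{\mathrm{i}\lambda F}$ is bounded and analytic, so its mean over the unit circle is $e^{\mathrm{i}\lambda F(0)}=1$. Averaging over the two signs in \eqref{eq:boundary} gives \eqref{eq:cf}.

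The bounded harmonic function $\operatorname{Im}F$ is the Poisson integral of its boundary values, so $|\operatorname{Im}F|\le\pi\max_t|a_t|$ throughout the disc. Under the condition on $\lambda$, the harmonic function $\operatorname{Re}e^{\lambda F}=e^{\lambda\operatorname{Re}F}\cos(\lambda\operatorname{Im}F)$ is therefore nonnegative. Its mean over each circle $|z|=\rho<1$ equals one. Letting $\rho\to1$ and using Fatou's lemma gives \eqref{eq:evalue}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pivot}]
For (a), take $a_t=\theta_{it}-1/2$, so that $\mathcal{E}=\hat D_i-D_i$ by \eqref{eq:error}. Since $a_S=\pm1/2$, the factor $\cosh(\pi\lambda a_S)$ is constant. Thus \eqref{eq:cf} gives $\E e^{\mathrm{i}\lambda\mathcal{E}}=\sech(\pi\lambda/2)$, the characteristic function of $Z$. The coverage follows from $\PP(|Z|>q_\alpha)=\alpha$.

For (b), any sequence in $[0,1]^T$, such as $\bar\theta$ or $\theta_i$, is a convex combination of binary sequences. The error \eqref{eq:error} is affine in the sequence, so Jensen's inequality and (a) give $\E\psi(\hat D-D)\le\E\psi(Z)$. Taking $\psi(x)=\pm x$ shows unbiasedness. With $y=c_\alpha-1$,
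\[
\PP(|\hat D-D|>c_\alpha)\le\E(|\hat D-D|-y)_+\le\E(|Z|-y)_+\le\tfrac4\pi e^{-y}=\alpha. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:groups}]
We have $\hat D-D=\sum_g\mathcal{E}_g$, where $\mathcal{E}_g=\sum_tv_{gt}a_{gt}$ and $a_{gt}=\bar\theta_{gt}-b_{gt}$. The pairs $(\mathcal{E}_g,r_g)$ are independent, and $r_g=a_{gS_g}$.

For (a), apply Theorem~\ref{th:pivot} to one group at a time, conditioning on the others. The stated critical value is $y+\E(|Z^{(M)}|-y)_+/\alpha$, where $y$ is the upper $\alpha$ quantile of $|Z^{(M)}|$. It is valid by Markov's inequality applied to $(|\hat D-D|-y)_+$.

For (b), each $\mathcal{E}_g$ has moments of all orders, because its singularities in $\varphi$ are logarithmic. Differentiating \eqref{eq:cf} once and twice at $\lambda=0$ gives $\E\mathcal{E}_g=0$ and $\E\mathcal{E}_g^2=\pi^2\E r_g^2$.

For (c), by \eqref{eq:evalue} and independence, each of the two positive variables $e^{\pm\lambda(\hat D-D)}\prod_g\cos(\pi\lambda r_g)$ has mean at most one. Each therefore exceeds $2/\alpha$ with probability at most $\alpha/2$.
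\end{proof}

\subsection{Proof of Theorem \ref{th:optimal}}

All of our lower bounds use the following outcome mappings. Given a binary sequence $\theta_1,\ldots,\theta_T$, let
\begin{equation}\label{eq:hard}
f_{it}(X_1,\ldots,X_t)=\theta_t\,1\{X_1=\cdots=X_t=0\}\qquad\text{for all }i.
\end{equation}
The data then reveal only $\theta_1,\ldots,\theta_S$, and the estimand is $\tau_w=-\sum_lw_l\theta_{S+l}$, where $w_l=\sum_iw_{i,S+l}$. We will draw the sequence at random, independently of the experimenter's draws, and bound the worst-case risk from below by the average risk.

Let $c_0,\ldots,c_{R-1}$ be positive with $\sum_kc_k^2=1$, and let $c_k=0$ for $k\ge R$. Let $\varepsilon=(\varepsilon_k)_{k\in\mathbb{Z}}$ be independent standard normals, and define
\begin{equation}\label{eq:process}
G_j=\sum_{k\ge0}c_k\varepsilon_{j-k},\qquad a_j=1\{G_j>0\}-\tfrac12,\qquad\past=\sigma(\varepsilon_k:k\le0).
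\end{equation}
The sequence $a$ is stationary with mean zero, and its terms are independent at distance $R$ or more. Hence for every square-summable sequence $x$,
\begin{equation}\label{eq:l2}
\E\Bigl(\sum_jx_ja_j\Bigr)^2\le R\sum_jx_j^2.
\end{equation}

Lemma~\ref{le:projection} isolates a part of the future that cannot be predicted from $\past$.

\begin{lemma}\label{le:projection}
Let $(w_l)_{l\ge1}$ be nonnegative and square summable. Define
\[
V=\sum_{l\ge1}w_la_l,\qquad Q=\sum_{k\ge1}\E[V\varepsilon_k\mid\past]\,\varepsilon_k.
\]
Given $\past$, the variable $Q$ is normal with mean zero. For every $g\in L^2(\past)$, it holds that $\E[(V+g)Q]=\E Q^2\le\E(V+g)^2$. Moreover, with $p_{lm}=\sum_{j\ge0}c_{l+j}c_{m+j}$,
\begin{equation}\label{eq:Q}
\E Q^2=\frac1{2\pi}\sum_{k\ge1}\sum_{l,m\ge k}\frac{w_lw_m\,c_{l-k}c_{m-k}}{\sqrt{1-p_{lm}^2}}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:projection}]
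The variable $Q$ is the orthogonal projection of $V+g$ onto the closed span of $\{g'\varepsilon_k:g'\in L^2(\past),\,k\ge1\}$. This gives the first two claims.

For $l\ge1$, write $G_l=\mu_l+\xi_l$, where $\mu_l$ is $\past$-measurable and $\xi_l=\sum_{k=1}^lc_{l-k}\varepsilon_k$. Let $d_l$ be the conditional density of $G_l$ at zero, given $\past$. Gaussian integration by parts gives $\E[a_l\varepsilon_k\mid\past]=c_{l-k}d_l$ for $1\le k\le l$, and the expectation is zero for $k>l$. Hence
\[
\E Q^2=\sum_{k\ge1}\E\Bigl(\sum_{l\ge k}w_lc_{l-k}d_l\Bigr)^2.
\]
Now $\E d_ld_m$ is the density at the origin of $(\mu_l+\xi_l,\ \mu_m+\xi_m')$, where $\xi_m'$ is an independent copy of $\xi_m$. This pair is bivariate normal, with unit variances and correlation $p_{lm}\le1-c_0^2<1$. Thus $\E d_ld_m=1/(2\pi\sqrt{1-p_{lm}^2})$, which proves \eqref{eq:Q}.
\end{proof}

For $l\ge1$, define
\begin{equation}\label{eq:h}
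h_l=\int_0^1\log\frac{l+u}{l-1+u}\,du=\int_0^\infty(1-|x-l|)_+\frac{dx}{x}.
\end{equation}
Both integrals equal the second difference of $x\log x$ at $l$. We have $h_l\ge1/l$ by Jensen's inequality, and $h_l\le1/(l-1)$ for $l\ge2$. Lemma~\ref{le:favorable} shows that for a suitable process, nearly all of our estimator's error is unpredictable.

\begin{lemma}\label{le:favorable}
Let $Q$ be given by Lemma~\ref{le:projection} with $w=h$. Let $U$ have the arcsine law, independently of $\varepsilon$, and define
\[
W=\sum_{l\ge1}h_l(a_l-a_{-l}),\qquad\mathcal{E}_T=\sum_{t=1}^Tv_ta_{t-S}.
\]
For every $\delta>0$, one can choose $R$ and $c$ so that the following hold.
\begin{enumerate}
\item[(i)] $\lim_{T\to\infty}\E(\mathcal{E}_T-Q)^2\le\delta^2$ and $\E(W-Q)^2\le\delta^2$.
\item[(ii)] Let $g$ be a function of $(\varepsilon_k)_{k\le0}$ and of variables independent of $\varepsilon$, and let $r$ be any variable with $\E r^2\le4\delta^2$. Then for all $y,\eta>0$,
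\[
\PP(|Q+g+r|>y)\ge\PP(|Z|>y+2\eta)-5\delta^2/\eta^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:favorable}]
The proof has three steps.

\paragraph{1. $\E Q^2$ can be made close to $\pi^2/4$.} Let $\Lambda_n=\sum_{j=1}^n1/j$, and take $c_k^2=1/((k+1)\Lambda_R)$ for $0\le k<R$. Since $c$ is nonincreasing, for $l,m\le n\le R$ we have
\[
p_{lm}\ge\sum_{j\ge n}c_j^2=1-\Lambda_n/\Lambda_R.
\]
Fix an integer $K\ge2$. All terms of \eqref{eq:Q} are nonnegative, and we keep only those with $K\le k\le R/K$ and $k\le l,m\le Kk$. For such $k$,
\[
\sum_{l=k}^{Kk}\frac{h_l}{\sqrt{l-k+1}}\ge\int_{k+1}^{Kk}\frac{dx}{x\sqrt{x-k}}\ge\frac{2\beta_K}{\sqrt k},
\]
where $\beta_K=\arctan\sqrt{K-1}-\arctan(1/\sqrt K)$. It follows that
\[
\E Q^2\ge\frac{2\beta_K^2}{\pi}\cdot\frac1{\Lambda_R}\sum_{K\le k\le R/K}\frac{1}{k\sqrt{1-(1-\Lambda_{Kk}/\Lambda_R)^2}}.
\]
As $R\to\infty$, we have $\Lambda_{Kk}/\Lambda_R-\log k/\log R\to0$ uniformly in $k$. Substituting $x=\log k/\log R$, the lower limit of the normalized sum is at least
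\[
\int_0^1\frac{dx}{\sqrt{1-(1-x)^2}}=\frac\pi2.
\]
Thus $\liminf_R\E Q^2\ge\beta_K^2$, which tends to $\pi^2/4$ as $K\to\infty$. We may therefore fix $R$ so that $\E Q^2\ge\pi^2/4-\delta^2$.

\paragraph{2. Proof of (i).} By stationarity, the sequence $(a_{t-S})_{t=1}^T$ is independent of $U$. It takes values $\pm1/2$, so $\mathcal{E}_T$ has the law of $Z$ by Theorem~\ref{th:pivot}(a).

Next, $\E[\mathcal{E}_T\mid\varepsilon]=\sum_j\bar v_ja_j$, where $\bar v_j=\E[v_{S+j}1\{1\le S+j\le T\}]$. With $u=S-U$, we have $v_{S+j}=\log|j+u|-\log|j-1+u|$. On the event $1\le S+j\le T$, the variable $u$ has sub-probability density
\[
\sum_{s:\ 1\le s\le T,\ 1\le s+j\le T}\frac1{\pi\sqrt{(s-u)(T-s+u)}}.
\]
This is a Riemann sum for the arcsine density. For fixed $j$ it tends to one as $T\to\infty$, and it is bounded by a constant multiple of $1/\sqrt{u(1-u)}$. By dominated convergence, $\bar v_0\to0$ and $\bar v_{\pm l}\to\pm h_l$ for $l\ge1$. Since $|\bar v_j|\le1/(|j|-1)$ for $|j|\ge2$, the convergence also holds in $\ell^2$. By \eqref{eq:l2}, $\E[\mathcal{E}_T\mid\varepsilon]\to W$ in $L^2$.

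Lemma~\ref{le:projection} now gives $\E[\mathcal{E}_TQ]\to\E[WQ]=\E Q^2$, and hence
\[
\E(\mathcal{E}_T-Q)^2\to\pi^2/4-\E Q^2\le\delta^2.
\]
Since $W-Q$ is the $L^2$ limit of $\E[\mathcal{E}_T-Q\mid\varepsilon]$, also $\E(W-Q)^2\le\delta^2$.

\paragraph{3. Proof of (ii).} Conditional on the arguments of $g$, the variable $Q$ is normal with mean zero. Shifting such a variable cannot make it more likely to fall in an interval centered at zero. Using this fact and Chebyshev's inequality,
\[
\PP(|Q+g+r|>y)\ge\PP(|Q|>y+\eta)-4\delta^2/\eta^2.
\]
By (i) and $\mathcal{E}_T\sim Z$, we have $\PP(|Q|>y+\eta)\ge\PP(|Z|>y+2\eta)-\delta^2/\eta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:optimal}]
Write $L=\log T$. Since $|\tau_w|\le1$, estimators in part (a) may be truncated to $[-1,1]$ without increasing their risk.

\paragraph{Upper bound in (a).} Fix $\eta\in(0,1)$. If $H\ge(1-\eta)L$, then $L|\hat\tau-\tau|\le|\hat D-D|/(1-\eta)$. By \eqref{eq:H}, the complementary event has probability at most $T^{-\eta/2}$. It includes the case $S=T$, and on it the loss is at most $\psi(2L)$. Theorem~\ref{th:pivot}(b) therefore bounds the risk by
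\[
\E\psi\bigl(Z/(1-\eta)\bigr)+T^{-\eta/2}\psi(2L).
\]
Let $T\to\infty$ and then $\eta\to0$, using the polynomial growth of $\psi$.

\paragraph{Lower bound in (a).} The idea is to stretch the process of Lemma~\ref{le:favorable} by a random factor. After averaging over this factor, every choice of weights behaves like $h$.

Fix $\delta>0$, and let $(a^\circ,\varepsilon^\circ)$ be a copy of that process. Independently, let $\log\sigma$ be uniform on $[-\sqrt L,\,L+\sqrt L]$ and let $\zeta$ be uniform on $(0,1)$. Use the mappings \eqref{eq:hard} with
\[
\theta_t=\tfrac12+a^\circ_{\lceil t/\sigma-\zeta\rceil}.
\]
Condition on all of the experimenter's random draws, so that $S$ and $w$ are fixed. Define
\[
k_0=\lceil S/\sigma-\zeta\rceil,\qquad\zeta'=k_0-(S/\sigma-\zeta),\qquad\varepsilon_k=\varepsilon^\circ_{k_0+k},\qquad a_j=a^\circ_{k_0+j}.
\]
Then $\zeta'$ is uniform on $[0,1)$ given $\sigma$, and $\varepsilon$ is a standard normal sequence independent of $(\sigma,\zeta)$. The observed data are determined by $(\sigma,\zeta)$ and $\past$, while $\theta_{S+l}=\frac12+a_{\lceil l/\sigma-\zeta'\rceil}$. Therefore
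\[
L(\tilde\tau-\tau_w)=L\sum_{j\ge1}\omega_ja_j+g,\qquad\omega_j=\sum_lw_l\,1\{\lceil l/\sigma-\zeta'\rceil=j\},
\]
where $g$ is a bounded function of $(\sigma,\zeta)$ and $(\varepsilon_k)_{k\le0}$. Averaging over $(\sigma,\zeta)$ with $\varepsilon$ held fixed, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\E\psi\bigl(L(\tilde\tau-\tau_w)\bigr)\ge\E\psi\Bigl(\sum_{j\ge1}\bar\omega_ja_j+\bar g\Bigr),
\end{equation}
where $\bar\omega_j=L\,\E\omega_j$ and $\bar g$ is $\past$-measurable.

Since $\PP(\lceil x-\zeta'\rceil=j)=(1-|x-j|)_+$, substituting $x=l/\sigma$ yields
\[
\bar\omega_j=\frac{L}{L+2\sqrt L}\sum_lw_l\int_{le^{-L-\sqrt L}}^{le^{\sqrt L}}(1-|x-j|)_+\frac{dx}{x}.
\]
For every $1\le l\le T$, the range of integration contains $[e^{-\sqrt L},e^{\sqrt L}]$. Comparing with \eqref{eq:h} and using $\sum_lw_l=1$, we see that $0\le\bar\omega_j\le h_j$, and that $\bar\omega_j\to h_j$ uniformly over $w$ for each $j$. Hence $\bar\omega\to h$ in $\ell^2$, uniformly over $w$.

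By \eqref{eq:l2} and Lemma~\ref{le:favorable}(i), the argument of $\psi$ on the right of \eqref{eq:jensen} can be written as $Q+g'+r$, with $g'$ measurable with respect to $\past$. Here $\E r^2\le4\delta^2$ once $T$ exceeds a threshold that does not depend on the experiment. For any variable $\xi$, we have $\E\psi(\xi)=\psi(0)+\int_0^\infty\psi'(y)\PP(|\xi|>y)\,dy$, where $\psi'\ge0$ on $(0,\infty)$. Lemma~\ref{le:favorable}(ii) thus gives, for all $B,\eta>0$,
\[
\liminf_{T\to\infty}\mathcal{R}_T(\psi)\ge\psi(0)+\int_0^B\psi'(y)\Bigl(\PP(|Z|>y+2\eta)-\frac{5\delta^2}{\eta^2}\Bigr)dy.
\]
Letting $\delta\to0$, then $\eta\to0$, and then $B\to\infty$ gives $\E\psi(Z)$.

\paragraph{Part (b).} Use \eqref{eq:hard} with $\theta_t=\frac12+a^\circ_t$, so that $D_i=D$ for all $i$. Set $\varepsilon_k=\varepsilon^\circ_{S+k}$, which gives a standard normal sequence independent of $U$. By \eqref{eq:error},
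\[
\tilde D-D=\mathcal{E}_T+(\tilde D-\hat D)=Q+(\tilde D-\hat D)+(\mathcal{E}_T-Q).
\]
The middle term depends only on the experimenter's draws and on $(\varepsilon_k)_{k\le0}$. By Lemma~\ref{le:favorable}, for all large $T$,
\[
\PP(|\tilde D-D|>y)\ge\PP(|Z|>y+2\eta)-5\delta^2/\eta^2.
\]
Let $T\to\infty$, then $\delta\to0$, and then $\eta\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:sequential}}

We use the random tree of \citet{qiao}. Let $n=\lceil\log_2T\rceil\ge2$, and take a complete binary tree of depth $n$ whose root has value $1/2$. Each node at depth $j$ takes one of the two values $\frac12\pm\frac12\sqrt{j/n}$, with probabilities chosen so that its conditional mean is the value of its parent. Nodes are drawn independently given their parents. The conditional variance of each node is then $1/(4n)$, and the leaves are binary.

\begin{proof}[Proof of Proposition \ref{pr:sequential}]
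Use \eqref{eq:hard}, with $\theta_t$ equal to the value of leaf $t$. Fix $s\in\{0,\ldots,T-1\}$. Let $\mathcal{G}_s$ be generated by the experimenter's draws, the leaves $1,\ldots,s$, and their ancestors. The event $\{S=s\}$ belongs to $\mathcal{G}_s$, and on this event $w$ and $\tilde\tau$ are $\mathcal{G}_s$-measurable.

The leaves after $s$ can be divided into at most $n$ complete subtrees, each attached to the root or to an ancestor of leaf $s$. Let $x_k$ be the value at the top of subtree $k$, and let $W_k$ be the total weight of its leaves, so that $\sum_kW_k=1$. Given $\mathcal{G}_s$, the $x_k$ are independent, each with variance $1/(4n)$. Given also the $x_k$, the mean of $\tau_w$ is $-\sum_kW_kx_k$. Hence on $\{S=s\}$,
\[
\E[(\tilde\tau-\tau_w)^2\mid\mathcal{G}_s]\ge\frac1{4n}\sum_kW_k^2\ge\frac1{4n^2}.
\]
Taking expectations and summing over $s$ proves the claim.
\end{proof}

\subsection{Proof of Proposition \ref{pr:hankel}}

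We use two classical facts. The theorem of \citet{nehari} states that if $\Gamma=(w_{j+k-1})_{j,k\ge1}$ is bounded on $\ell^2$, then some function on the unit circle has essential supremum norm $\|\Gamma\|$ and has $l$th Fourier coefficient $w_l$ for every $l\ge1$. Hilbert's inequality states that the matrix $(1/(j+k-1))_{j,k\ge1}$ has norm $\pi$.

\begin{proof}[Proof of Proposition \ref{pr:hankel}]
For the upper bound, fix $\eta>0$. The Fej\'er means of Nehari's function are bounded by $\|\Gamma\|$, and their coefficients converge to those of the function. Take a Fej\'er mean of high order, correct its coefficients at $l=1,\ldots,J$, and keep the real parts of all coefficients. This gives real numbers $b_{-K},\ldots,b_J$ with
\[
b_l=w_l\quad\text{for }l\ge1,\qquad\sup_x\Bigl|\sum_lb_le^{\mathrm{i}lx}\Bigr|\le\|\Gamma\|+\eta.
\]
Draw $S$ uniformly from $\{K+1,\ldots,T-J\}$, and use the estimator $\sum_lb_l(\bar Y_{S+l}-\frac12)$. Its error is $\sum_lb_l(\bar\theta_{S+l}-\frac12)$. By Parseval's identity, its mean squared error is at most
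\[
\frac{T\,(\|\Gamma\|+\eta)^2}{4\,(T-J-K)}.
\]
Let $T\to\infty$ and then $\eta\to0$.

For the lower bound, use \eqref{eq:hard} with $\theta_t=\frac12+a_t$, where $a$ is given by \eqref{eq:process} with $R=J$. By stationarity and Lemma~\ref{le:projection}, for every value of $S$ the average squared error is at least
\[
\E Q^2\ge\frac1{2\pi}\sum_{k\ge1}\Bigl(\sum_{l\ge k}w_lc_{l-k}\Bigr)^2=\frac{\|\Gamma c\|^2}{2\pi}.
\]
Since $\Gamma$ is nonnegative and vanishes outside its leading $J\times J$ block, the supremum of $\|\Gamma c\|$ over positive unit vectors $c\in\mathbb{R}^J$ is $\|\Gamma\|$.

Finally, Hilbert's inequality gives $\|\Gamma\|\le\pi\max_llw_l$. If $w$ is nonincreasing and $m=\lceil l/2\rceil$, then every entry in the leading $m\times m$ block of $\Gamma$ is at least $w_l$. Hence $\|\Gamma\|\ge mw_l\ge lw_l/2$.
\end{proof}

\end{document}
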